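\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,slashed}
\usepackage[margin=1.1in]{geometry}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\def\R{\mathbb R}
\def\p{\partial}
\def\bp{\bar\partial}
\def\ve{\varepsilon}
\def\dl{\delta}
\def\la{\lambda}
\def\al{\alpha}
\def\be{\beta}
\def\si{\sigma}
\def\om{\omega}
\def\vr{\varrho}
\def\G{\Gamma}
\def\sn{\slashed\nabla}
\def\tB{\widetilde\Box}
\def\tL{\widetilde L}
\def\uY{\underline Y}
\def\uL{\underline L}
\def\ls{\lesssim}
\def\lx{\lessapprox}
\def\sa{\mathsf a}
\def\sB{\mathsf b}
\def\sC{\mathsf c}
\def\sz{\mathsf z}
\def\ff{\mathfrak f}
\def\fm{\mathfrak m}
\def\ju{\langle u\rangle}
\def\jy{\langle y\rangle}
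\def\Div{\operatorname{Div}}

\begin{document}

\title[3D quasilinear wave equations with short pulse data]{Global smooth solutions to general 3D quasilinear wave equations with short pulse initial data, and the necessity of the null conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the general 3D quasilinear wave equation $g^{\al\be}(\phi,\p\phi)\p_\al\p_\be\phi=0$ has global smooth solutions for short pulse data of width $\dl$ and amplitude $\dl^{2-\ve}$, for every $\ve<\frac12$, as soon as the first null condition holds. The profile of the pulse is arbitrary, only one outgoing constraint is imposed, and the coefficients may depend on $\phi$ in any way. Under $k$ null conditions and a transversal condition which is automatic for variational equations, the range becomes $\ve<\frac{k}{k+1}$. Conversely, for analytic coefficients, we construct short pulses that blow up at $\ve=\frac{k}{k+1}$ whenever the next null condition fails. This answers the three-dimensional case of two problems of Ding, Xin and Yin. For irrotational Chaplygin gases, global existence follows for all $\ve<1$.
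\end{abstract}

\keywords{Quasilinear wave equation, short pulse, null condition, weak null condition, focusing, global existence, blowup}
\maketitle
\tableofcontents

\section{Introduction}

\subsection{The problem and main results}

We study the 3D quasilinear wave equation
\begin{equation}\label{eq}
\tB\phi:=g^{\al\be}(\phi,\p\phi)\p_\al\p_\be\phi=0,\qquad (t,x)\in[1,\infty)\times\R^3.
\end{equation}
The coefficients $g^{\al\be}=g^{\be\al}$ are smooth near the origin, and $g(0,0)=m=\operatorname{diag}(-1,1,1,1)$. After a division we may assume $g^{00}=-1$. Write $x=r\om$ with $\om\in\mathbb S^2$, and put $\xi=(1,-\om)$. We say that \emph{the first $k$ null conditions} hold if
\begin{equation*}
g^{\al\be}(0,s\xi)\xi_\al\xi_\be=O(s^{k+1})\quad\text{as $s\to0$, for all $\om\in\mathbb S^2$}.\tag{N$_k$}
\end{equation*}
Thus (N$_0$) is empty and (N$_1$) is the usual first null condition. These conditions do not restrict the dependence of $g$ on $\phi$.

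For small smooth compactly supported data, (N$_1$) implies global existence. This is due to Christodoulou \cite{C1} and Klainerman \cite{K} for $g=g(\p\phi)$, to Alinhac \cite{A3} and Lindblad \cite{L} for $g=g(\phi)$, and to Ding, Liu and Yin \cite{DLiY} for coefficients depending on both. When $g$ depends on $\phi$, only the weak null condition holds in general, and the solutions need not behave like free waves at infinity.

An important class of large data is given by the short pulses of Christodoulou \cite{C3}:
\begin{equation}\label{pulse}
\phi|_{t=1}=\dl^{2-\ve}\phi_0\Big(\frac{r-1}\dl,\om\Big),\qquad
\p_t\phi|_{t=1}=\dl^{1-\ve}\phi_1\Big(\frac{r-1}\dl,\om\Big),\qquad
\phi_1=-\p_s\phi_0+\dl\phi_2 .
\end{equation}
Here $\dl>0$ is small, and $\phi_0(s,\om),\phi_2(s,\om)$ are smooth and supported in $-1\le s\le0$. They may depend on $\dl$, provided that they stay bounded in $C^\infty$. The last relation in \eqref{pulse} is the first order outgoing constraint $(\p_t+\p_r)\phi|_{t=1}=O(\dl^{2-\ve})$. For a fixed $\phi_0\not\equiv0$, both $\|\p^2\phi(1)\|_{L^\infty}$ and the scale invariant norm $\|\phi(1)\|_{\dot H^{5/2}}$ have size $\dl^{-\ve}$.

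Ding, Xin and Yin \cite{DXY1} posed two problems on such data in $n$ space dimensions.

\smallskip
\noindent\textbf{Problem (A)} Do the null conditions give global smooth solutions for short pulses?

\noindent\textbf{Problem (B)} Are these conditions also necessary?
\smallskip

They singled out $n=2,3$ as the difficult cases and treated $n=4$, for $\ve\le\frac{7}{432}$ and with outgoing constraints of second order. For $n=2$ and $g(\p\phi)=m+O(|\p\phi|^k)$, $k\ge2$, they later identified $\frac k{k+1}$ as the critical value of $\ve$ \cite{DXY2,DXY3}. For $n=3$, the results known to us concern special equations: semilinear systems \cite{MPY}, the relativistic membrane \cite{WW} (with $\ve=1$), both under outgoing constraints of high order, and the model $-(1+(\p_t\phi)^p)\p_t^2\phi+\Delta\phi=0$ \cite{MY,DLuY,LY}. The almost scale invariant theorem of \cite{ZZ} for quadratic null forms covers pulses concentrated in a ball of radius $O(\dl)$, but its smallness condition fails for \eqref{pulse}.

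Here we treat the general equation \eqref{eq}. For $k\ge2$ we use one more condition:
\begin{equation*}
g^{\al\be}(0,s\xi)\xi_\al\zeta_\be=O(|s|^{(k+1)/2})\quad\text{for all $\om\in\mathbb S^2$ and $\zeta=(0,\zeta')$ with $\zeta'\perp\om$}.\tag{T$_k$}
\end{equation*}
Every equation satisfies (T$_1$). Condition (T$_k$) also holds if $g(0,\p\phi)=m+O(|\p\phi|^k)$. It follows from (N$_k$) if the equation is \emph{variational}, by which we mean that $g$ is a nonvanishing multiple of the Hessian of a Lagrangian $\mathcal L(\p\phi)$; see Lemma \ref{var}.

We allow more general data than \eqref{pulse}. Let $(\phi,\p_t\phi)|_{t=1}=(f_0,f_1)$ be smooth and supported in $r\le1$. Let $\Omega$ stand for the rotation fields, and suppose that for all multi-indices $a,b$,
\begin{equation}\label{data}
\begin{aligned}
|\Omega^a(\dl\p_x)^b(\p_xf_0,f_1)|&\le C_{ab}\big(\dl^{1-\ve}\mathbf 1_{r\ge1-\dl}+\dl^{1+\kappa}\big),\\
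|\Omega^a(\dl\p_x)^b(f_1+\p_rf_0)|&\le C_{ab}\,\dl^{1+\kappa}\qquad\text{for }r\ge1-\dl .
\end{aligned}
\end{equation}
The pulses \eqref{pulse} satisfy \eqref{data} with $\kappa=1-\ve$.

\begin{theorem}\label{main}
Let $k\ge1$, and assume \textup{(N$_k$)} and \textup{(T$_k$)}. Let $0<\ve<\frac k{k+1}$ and $0<\kappa\le1-\ve$. There are $\dl_0,C>0$, depending only on $g,k,\ve,\kappa$ and finitely many $C_{ab}$, such that for $0<\dl\le\dl_0$ the problem \eqref{eq}, \eqref{data} has a solution $\phi\in C^\infty([1,\infty)\times\R^3)$, and
\begin{equation}\label{decay}
|\p\phi(t,x)|\le C\dl^\kappa|\log\dl|^3\,t^{-1}.
\end{equation}
In particular, the first null condition alone gives global existence for the short pulses \eqref{pulse} with any $0<\ve<\frac12$.
\end{theorem}

\begin{theorem}\label{blow}
Let $g$ be real analytic and $j\ge1$. Suppose that \textup{(N$_{j-1}$)} holds and \textup{(N$_j$)} fails. Then there are short pulses \eqref{pulse}, with $\ve=1-\frac1j$ and $\phi_0$ independent of $\dl$, such that for all small $\dl$ equation \eqref{eq} has no smooth solution on $[1,2]\times\R^3$. This remains true if the data are changed in $r<1-\frac\dl2$.
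\end{theorem}

Together the two theorems answer Problems (A) and (B) for $n=3$.

\begin{corollary}\label{iff}
Let $g$ be real analytic, $0<\ve<1$ and $k=\lfloor\frac1{1-\ve}\rfloor$. Suppose that $\ve<\frac12$, or that \eqref{eq} is variational. Then every family of short pulses \eqref{pulse} has global smooth solutions for all small $\dl$ if and only if \textup{(N$_k$)} holds.
\end{corollary}

\begin{proof}
Since $\ve<\frac k{k+1}$, sufficiency follows from Theorem \ref{main} and Lemma \ref{var}. If (N$_k$) fails, let $j\le k$ be the first index for which (N$_j$) fails. Then $\ve_j:=1-\frac1j\le\ve$. The data of Theorem \ref{blow} have the form \eqref{pulse} with exponent $\ve$ and with the profiles multiplied by $\dl^{\ve-\ve_j}$. To obtain data of exact size $\dl^{2-\ve}$, one may add a fixed profile supported in $-1<s<-\frac12$.
\end{proof}

\begin{remark}
The factor $\dl^\kappa$ in \eqref{decay} comes from focusing and cannot be improved. For $F\in C_0^\infty((-1,0))$, the free wave $\dl^{2+\kappa}r^{-1}\big(F(\frac{t+r-2}\dl)-F(\frac{t-r-2}\dl)\big)$ satisfies \eqref{data}, and its time derivative at $r=0$ is $2\dl^\kappa F''(\frac{t-2}\dl)$. So $\kappa>0$ is exactly what keeps $\p\phi$ small.
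\end{remark}

\begin{remark}
We do not know whether (T$_k$) can be removed for nonvariational equations when $k\ge2$. Theorem \ref{blow} constructs some pulses that blow up. It does not classify all profiles at the critical exponent.
\end{remark}

We give some applications. The potential equation of the irrotational Chaplygin gas and the relativistic membrane equation are
\begin{gather}
\p_t^2\phi+2\p_i\phi\,\p_i\p_t\phi+\p_i\phi\,\p_j\phi\,\p_i\p_j\phi=(1+2\p_t\phi+|\nabla\phi|^2)\Delta\phi,\label{chap}\\
(1+\p^\gamma\phi\,\p_\gamma\phi)\Box\phi=\p^\al\phi\,\p^\be\phi\,\p_\al\p_\be\phi.\label{memb}
\end{gather}
For both, the left sides of (N$_k$) and (T$_k$) vanish identically. The equation
\begin{equation}\label{memb2}
\p_t^2\phi=\operatorname{div}\big(\nabla\phi/\sqrt{1+|\nabla\phi|^2}\big)
\end{equation}
has $g^{\al\be}(0,s\xi)\xi_\al\xi_\be=(1+s^2)^{-3/2}-1$, so it satisfies (N$_1$) but not (N$_2$).

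\begin{corollary}
In three dimensions, for the data \eqref{pulse} and small $\dl$, equations \eqref{chap} and \eqref{memb} have global smooth solutions for every $0<\ve<1$. Equation \eqref{memb2} has global smooth solutions for $0<\ve<\frac12$, and solutions that blow up for $\ve=\frac12$.
\end{corollary}

\subsection{Sketch of the proofs}

There are three difficulties. The outgoing pulse has large second derivatives. An incoming wave remains, and it focuses at $(t,x)=(2,0)$. Finally, the terms $\phi\,\p^2\phi$ move the characteristics by a multiple of $\log t$, which eventually exceeds the width of the pulse. Instead of cutting spacetime along a cone as in \cite{DXY1,MPY,WW}, we cut it at the time $T=\dl^{-K_0}$, with $K_0$ large.

\subsubsection{Existence for $t\le T$}
On this interval logarithmic losses are harmless, because every nonlinear term gains a power of $\dl$. We prove one energy estimate on all of $\R^3$. A Morawetz multiplier as in \cite{MS} controls the focus. A second multiplier, concentrated on the pulse, points along the exact outgoing null normal of the coordinate spheres. It avoids second derivatives of $\phi$ along the outgoing cones, which would require more constraints. Corrected null multipliers were used for membranes in \cite{WW}, and our weights in the pulse resemble those of \cite{KR}.

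The energy estimate gives only polynomial bounds in $\dl^{-1}$. Sharp pointwise bounds come from the flat wave equation, by the radial comparison argument of John \cite{J}. This step loses three derivatives and gains a power of $\dl$, so finitely many repetitions remove the polynomial loss.

\subsubsection{Existence for $t\ge T$}
At time $T$ the energies are large, but bounded by a very small power of $T$. We show that this is enough for global existence if two radial derivatives of $r\phi$ obey suitable pointwise bounds. The approximate optical function, the weight and the ordering of the vector fields are those of Lindblad \cite{L}, which build on Alinhac \cite{A2,A3}; see also \cite{DLiY}. Since these papers assume small energies, we give the full argument.

\subsubsection{Blowup}
We pass to the blowup system of Alinhac \cite{A1}. After rescaling, it is a regular perturbation of an explicitly solvable system. We solve it by the implicit function theorem in a majorant algebra of the kind used by Wagschal \cite{W}.

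\subsection{Organization of the paper}
Section \ref{pre} contains preliminaries, and Section \ref{ini} treats the initial data. Sections \ref{boot}--\ref{point} construct the solution up to time $T$. Theorem \ref{main} is proved in Section \ref{late}, and Theorem \ref{blow} in Section \ref{bl}.

\subsection{Notations}
Greek indices run from $0$ to $3$, Latin indices from $1$ to $3$, and repeated indices are summed. We write
\begin{gather*}
u=t-r,\quad \ju=1+u,\quad \vr=r+\dl,\quad \ell=|\log\dl|,\quad H=g-m,\quad \Box=-\p_t^2+\Delta,\\
L=\p_t+\p_r,\quad \uL=\p_t-\p_r,\quad D=-\p_r,\quad \sn_i=\p_i-\om_i\p_r,\quad \bp=(L,\sn),\\
\Omega_{ij}=x^i\p_j-x^j\p_i,\quad \Omega_{0i}=t\p_i+x^i\p_t,\quad S=t\p_t+r\p_r,\quad \mathcal W=\{t/2\le r\le t\}.
\end{gather*}
We use two families of vector fields,
\[
\G\in\{\p_\al,\ \Omega_{ij},\ \Omega_{0i},\ S\},\qquad Z\in\{\dl\p_\al,\ \Omega_{ij},\ \dl\Omega_{0i},\ \dl S\}.
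\]
The norm $\|\cdot\|$ is that of $L^2(\R^3)$, and $\Div X=\p_\al X^\al$. The constant in $F\ls G$ is independent of $\dl$, and $F\lx G$ means $F\ls\ell^CG$ for some $C$. The letter $\ff$ denotes any smooth, possibly tensor valued, function of $(\om,\phi,\p\phi)$.

\section{Some preliminaries}\label{pre}

We use the standard local theory \cite[Chapter 6]{H}. The solution vanishes for $r\ge t$. It continues smoothly as long as $(\phi,\p\phi)$ stays small and the derivatives of order at most three stay bounded. All estimates below are made in $r\le t$.

\subsection{The null decomposition}
We have $\p_\al u=\xi_\al$ and $\p_\al=\xi_\al D+\bp_\al$. Using this twice gives
\begin{equation}\label{hess}
\p_\al\p_\be\psi=\xi_\al\xi_\be D^2\psi+\ff(\om)\,\bp\p\psi .
\end{equation}
We also recall that
\begin{equation}\label{vf}
\ju|\p\psi|+t|\bp\psi|\ls\sum_\G|\G\psi|,\qquad r|\sn\psi|\ls\sum_{i,j}|\Omega_{ij}\psi|,
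\end{equation}
and that smooth functions supported in $r\le t$ satisfy the Hardy inequalities
\begin{equation}\label{hardy}
\|\psi/r\|\le2\|\p_r\psi\|,\qquad\|\psi/u\|\le2\|\p_r\psi\|.
\end{equation}
For a symmetric tensor $H$, put $H_{uu}=H^{\al\be}\xi_\al\xi_\be$. Let $\slashed H$ be the part orthogonal to $\om$ of the vector $(H^{\al i}\xi_\al)_{i}$.

\begin{lemma}\label{str}
Assume \textup{(N$_k$)} and \textup{(T$_k$)}, and let $q=\lceil\frac{k+1}2\rceil$. Then
\begin{align*}
H_{uu}&=\ff\,(D\phi)^{k+1}+\ff\,(D\phi)^{q-1}\sn\phi+\ff\,\sn\phi\,\sn\phi+\ff\,L\phi+\ff\,\phi,\\
\slashed H&=\ff\,(D\phi)^q+\ff\,\sn\phi+\ff\,L\phi+\ff\,\phi.
\end{align*}
\end{lemma}

\begin{proof}
By smoothness, the left side of (T$_k$) is $O(s^q)$. Differentiate (N$_k$) along a curve on $\mathbb S^2$ on which $\xi$ has velocity $\zeta$. This gives
\begin{equation}\label{tang}
s\,\zeta_\gamma\frac{\p g^{\al\be}}{\p(\p_\gamma\phi)}(0,s\xi)\xi_\al\xi_\be+2g^{\al\be}(0,s\xi)\xi_\al\zeta_\be=O(s^{k+1}).
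\end{equation}
Hence the derivative of $H_{uu}$ with respect to $\sn\phi$ at $(0,s\xi)$ is $O(s^{q-1})$. Now apply Taylor's formula in $(\phi,L\phi,\sn\phi)$.
\end{proof}

\begin{lemma}\label{var}
For a variational equation, \textup{(N$_k$)} implies \textup{(T$_k$)}.
\end{lemma}

\begin{proof}
Both conditions are unchanged by a nonvanishing factor, so let $g$ be the Hessian of $\mathcal L$. If $F(s)$ is the left side of (T$_k$), then \eqref{tang} reads $sF'+2F=O(s^{k+1})$, by the symmetry of the third derivatives of $\mathcal L$. Comparing Taylor coefficients gives $F=O(s^{k+1})$.
\end{proof}

\subsection{Commutators}
Let $\mathcal L_Z$ be the Lie derivative. Put $c_Z=2\dl$ for $Z=\dl S$, and $c_Z=0$ otherwise. Since $Z$ has affine coefficients,
\begin{equation}\label{comm}
\tB Z\psi=(Z+c_Z)\tB\psi-(\mathcal L_ZH+c_ZH)^{\al\be}\p_\al\p_\be\psi .
\end{equation}
The same formula with $\dl=1$ holds for the fields $\G$. Set $H_J=\mathcal L_Z^JH$ and
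\begin{gather*}
\sa_n=\sum_{|I|\le n}|\p Z^I\phi|,\quad \sB_n=\sum_{|I|\le n}|\sn Z^I\phi|,\quad \sz_n=\sum_{|I|\le n}|Z^I\phi|,\quad \sC_n=\sz_n+\sum_{|I|\le n}|LZ^I\phi|,\\
F_n=\sum_{|J|+|K|\le n,\ |K|<n}\big|H_J^{\al\be}\p_\al\p_\be Z^K\phi\big| .
\end{gather*}
For a solution of \eqref{eq}, formula \eqref{comm} gives
\begin{equation}\label{source}
|\tB Z^I\phi|\ls F_n\quad(|I|\le n),\qquad |\Box Z^I\phi|\ls F_n\quad(|I|\le n-1).
\end{equation}

Rotations preserve $u$, commute with $L$ and $D$, and act on the components of $\sn$ by constant matrices. For every other $Z$, the function $Z\om$ and the commutator $[Z,\p]$ carry a factor $\dl$. In $\mathcal W$, the remaining coefficients have bounded $Z$-derivatives of all orders. Therefore, in $\mathcal W$ and for $|I|\le n$,
\begin{equation}\label{frame}
\begin{gathered}
|Z^ID\phi|\ls\sa_n,\qquad|Z^I\sn\phi|\ls\sB_n+\dl\sa_n,\qquad|Z^IL\phi-LZ^I\phi|\ls\dl\sa_n,\\
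|(H_J)_{uu}|\ls\sum_{|J'|\le|J|}\big(|Z^{J'}(H_{uu})|+\dl|Z^{J'}H|\big).
\end{gathered}
\end{equation}
Since $\dl\p$ and $\Omega$ are among the fields $Z$, \eqref{hess} and \eqref{vf} also give, in $\mathcal W$,
\begin{equation}\label{prod}
\big|H_J^{\al\be}\p_\al\p_\be Z^K\phi\big|\ls\dl^{-1}|(H_J)_{uu}|\,\sa_{|K|+1}+|H_J|\big(\dl^{-1}\sC_{|K|+1}+\sa_{|K|+1}\big).
\end{equation}

\section{On the initial data}\label{ini}

In Sections \ref{ini}--\ref{point} the hypotheses of Theorem \ref{main} are in force. Put
\[
\la=\dl^{1-\ve},\qquad A=\dl^{1+\kappa},\qquad
p(u)=\begin{cases}\la,&0\le u\le\dl,\\ A\ju^{-1},&u>\dl.\end{cases}
\]
The number $\si=\min\{\kappa,(k+1)(1-\ve)-1\}$ is positive, and
\begin{equation}\label{sizes}
\dl\la\le A\le\dl^{1+\si},\qquad\la^{k+1}\le\dl^{1+\si},\qquad A\le\la\le\dl^\si .
\end{equation}

\begin{lemma}\label{init}
At $t=1$ we have $\sa_n\ls p(u)$ and $\sB_n+\sC_n\ls A$, for each fixed $n$ and small $\dl$.
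\end{lemma}

\begin{proof}
Each $Z^I$ is a combination of words in $\dl\p$ and $\Omega$ of length at most $|I|$. Its coefficients are polynomials in $(t,x)$, bounded uniformly in $\dl$. So it suffices to consider such words.

The equation expresses $\dl\p_t(\p_t\phi)$ as $\ff\,\dl\p_x\p\phi$, with $\ff$ independent of $\om$. By \eqref{data} and induction on the number of time derivatives, $\sa_n\ls p$. If $Z^I$ contains a translation, then $|Z^I\phi|\ls\dl\sa_n\ls A$. Otherwise, integration in $r$ from $r=1$ gives the same bound. Thus $\sz_n\ls A$ for all $n$, and $\sB_n\ls A$ follows.

It remains to bound $LZ^I\phi$ for $r\ge1-\dl$. For words without $\dl\p_t$, the bound $A$ follows from \eqref{data} and \eqref{frame}. Time derivatives are removed one at a time by the identity
\[
L(\dl\p_t\psi)=\om_iL(\dl\p_i\psi)+\dl\big(2r^{-1}\p_r\psi+r^{-2}\Delta_{\mathbb S^2}\psi-\Box\psi\big).
\]
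With \eqref{source}, this gives $\sC_n\ls A+\dl F_n$. Lemma \ref{str} and \eqref{frame} show that $|(H_J)_{uu}|\ls\la^{k+1}+A+\sC_n$ and $|H_J|\ls\la$ for $|J|\le n$. By \eqref{prod} and \eqref{sizes}, $\dl F_n\ls A+\la\sC_n$. The last term is absorbed.
\end{proof}

\section{Bootstrap assumption and some related estimates}\label{boot}

Fix $K_0\ge1$ and let $T=\dl^{-K_0}$. For a smooth solution on $[1,t_*]$ with $t_*\le T$, define
\[
B_n=\sup_{1\le t\le t_*,\ r\le t}\Big(\frac{t\,\sz_n}A+\frac{t\vr}A\sum_{|I|\le n}|\bp Z^I\phi|+\frac{\vr\,\sa_n}{p(u)}\Big).
\]
Sections \ref{boot}--\ref{point} prove the following result. In these sections constants may depend on $K_0$ and $M$.

\begin{proposition}\label{early}
For each $K_0$ there is $M\ge5$ such that, for small $\dl$, the solution is smooth on $[1,T]$ and
\[
B_M\ls\ell^3,\qquad\sum_{|I|\le2M}\|\p Z^I\phi(t)\|\ls\dl^{-1}\quad(1\le t\le T).
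\]
\end{proposition}

We make the bootstrap assumption
\begin{equation*}
B_M\le\ell^4.\tag{$\star$}
\end{equation*}
It holds for $t_*$ near $1$, by Lemma \ref{init}. It implies $\sa_M+\sz_M\lx\dl^\si$. Define
\[
|\psi|_*=|\p\psi|+\frac{|\psi|}\vr+\frac{|\psi|}u+\mathbf 1_{u\le\dl}\big(\dl^{-1/2}|\sn\psi|+\dl^{-1}|L\psi|\big).
\]

\begin{lemma}\label{non}
Assume $(\star)$. For $|I|\le1$,
\begin{equation}\label{met}
\begin{aligned}
&\vr|Z^IH|\lx\dl^{1+\si}&&(u>\dl),\\
&t|Z^IH|+t|\bp H|\lx\dl^\si,\quad t|Z^I\slashed H|\lx\dl^{(1+\si)/2},\quad t|Z^I(H_{uu})|\lx\dl^{1+\si}&&(u\le\dl).
\end{aligned}
\end{equation}
For $n\le2M$,
\begin{align}
\vr F_n&\lx\dl^{\si/2}\sum_{|I|\le n}|Z^I\phi|_*,\label{F1}\\
\vr F_n&\lx\dl^\si B_n\,p(u)(1+\vr^{-1})t^{-1}.\label{F2}
\end{align}
\end{lemma}

\begin{proof}
When at most $2M$ fields fall on a product, at most one factor receives more than $M$ of them. In particular $|Z^JH|+|H_J|\ls\sa_{|J|}+\sz_{|J|}$. Also, each term of $F_n$ has $|J|\le M$ or $|K|+1\le M$.

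Let $u>\dl$. Since $t\le\ju(1+\vr)$, assumption $(\star)$ gives
\[
\sa_M\lx A\vr^{-1}\ju^{-1},\qquad \sa_M+\sz_M\lx A(1+\vr^{-1})t^{-1}\ls A\vr^{-1}.
\]
This proves the first line of \eqref{met}. Using $|\p^2Z^K\phi|\ls\dl^{-1}\sa_{|K|+1}$, we get
\[
F_n\lx\dl^\si\big((1+\vr^{-1})t^{-1}\sa_n+\vr^{-1}\ju^{-1}\sz_n\big),
\]
which implies \eqref{F1} and \eqref{F2}.

Let $u\le\dl$. Then $\vr\sim t$, $t\sa_M\lx\la$ and $t(\sB_M+\sC_M)\lx A$. The second line of \eqref{met} follows from Lemma \ref{str}, \eqref{frame}, \eqref{sizes} and $|\bp H|\ls\dl^{-1}\sC_1+\sa_1$. In the same way, for $|J|\le n$,
\[
|(H_J)_{uu}|\lx(\la^k+\dl)\sa_n+\la^{q-1}\sB_n+\sC_n .
\]
For $|J|\le M$ we have $t|(H_J)_{uu}|\lx\dl^{1+\si}$ and $t|H_J|\lx\la$. Insert these bounds in \eqref{prod}. In both cases, $|J|\le M$ and $|K|+1\le M$, the result is
\[
tF_n\lx\dl^\si\sa_n+\dl^{-1}\la^q\,\sB_n+\dl^{-1}\la\,\sC_n .
\]
As $\la^q\le\dl^{(1+\si)/2}$ and $\la\le\dl^\si$, this gives \eqref{F1}. As $t\sa_n\ls B_n\la$ and $t(\sB_n+\sC_n)\ls B_nA$, it also gives \eqref{F2}.
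\end{proof}

\section{Energy estimates}\label{energy}

\begin{proposition}\label{lin}
Assume $(\star)$. Let $\psi$ be smooth on $[1,t_*]\times\R^3$ and supported in $r\le t$. Put
\[
\mathcal X=\iint\vr^{-1}|\psi|_*^2\,dxdt,\qquad\mathcal D=\dl^{-1}\|\p\psi(1)\|^2+\iint\vr|\tB\psi|^2\,dxdt .
\]
Then $\sup_t\|\p\psi(t)\|^2+\mathcal X\ls\ell^2\mathcal D$.
\end{proposition}

\begin{proof}
\emph{Step 1. The Morawetz multiplier.} Let
\[
\fm(r)=\frac{\log(1+r/\dl)}{10\log(1+T/\dl)},\qquad X=\p_t+\fm\p_r,\qquad \mathcal M\psi=X\psi+\frac{\fm}r\psi .
\]
Then $\fm\le\frac1{10}$, $|\p X|+\fm/r\ls\vr^{-1}$ and $|\p(\fm/r)|\ls\vr^{-2}$. Modulo a divergence, $-\Box\psi\,\mathcal M\psi$ equals
\[
\frac{\fm'}2\big((\p_t\psi)^2+(\p_r\psi)^2\big)+\Big(\frac\fm r-\frac{\fm'}2\Big)|\sn\psi|^2-\frac{\fm''}{2r}\psi^2
\gtrsim\frac1\ell\Big(\frac{|\p\psi|^2}\vr+\frac{\psi^2}{\vr^3}\Big).
\]
Modulo a divergence, $-H^{\al\be}\p_\al\p_\be\psi\,\mathcal M\psi$ equals
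\begin{equation}\label{Herr}
(\p_\al H^{\al\be})\p_\be\psi\,\mathcal M\psi-\tfrac12(XH^{\al\be})\p_\al\psi\,\p_\be\psi+O(\vr^{-1}|H||\psi|_*^2).
\end{equation}
We claim that the absolute value of \eqref{Herr} is $\lx\dl^{\si/2}\vr^{-1}|\psi|_*^2$. For $u>\dl$, this follows from $|\p H|\lx\dl^\si\vr^{-1}$. For $u\le\dl$, write $\p_\al=\xi_\al D+\bp_\al$ and note that $D\om=X\om=0$. Then
\begin{align*}
|(\p_\al H^{\al\be})\p_\be\psi|&\ls\big(|\p(H_{uu})|+|\bp H|\big)|\p\psi|+|\p\slashed H||\sn\psi|+|\p H||L\psi|,\\
|(XH^{\al\be})\p_\al\psi\p_\be\psi|&\ls\big(|\p(H_{uu})||\p\psi|+|\p\slashed H||\sn\psi|+|\p H||L\psi|\big)|\p\psi|+|\p H||\sn\psi|^2 .
\end{align*}
The claim follows from \eqref{met}. By \eqref{hardy}, the integral of the time component of the total current is comparable to $\|\p\psi\|^2$. Hence
\begin{equation}\label{EA}
\mathcal A:=\sup_t\|\p\psi\|^2+\frac1\ell\iint\Big(\frac{|\p\psi|^2}\vr+\frac{\psi^2}{\vr^3}\Big)\ls\mathcal D+(\mathcal D\mathcal X)^{1/2}+\dl^{\si/3}\mathcal X .
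\end{equation}

\emph{Step 2. The null multiplier.} Let $w(u)=\max\{\dl^{-1}e^{-u/\dl}-1,0\}$. It vanishes for $u\ge\dl\ell$. Where $w>0$, we have $r\sim t$ and
\begin{equation}\label{w}
-w'=\dl^{-1}(1+w),\qquad w\le\dl^{-1},\qquad w^2\le|w'| .
\end{equation}
For $u\le\dl$ we have $w\sim\dl^{-1}$. In this step we work where $w>0$, and we put $e=|\p\psi|^2+w|\sn\psi|^2$.

Decompose the inverse metric by means of the two $g$-null normals of the spheres $\{t,r\text{ constant}\}$:
\[
g^{\al\be}=-\uY^\al Y^\be-Y^\al\uY^\be+\gamma^{\al\be},\qquad Y^0=1,
\]
where $\gamma$ is tangent to the spheres. These objects are smooth functions of $(g,\om)$. For $g=m$ they are $Y=L$, $\uY=\frac12\uL$ and $\gamma(\p\psi,\p\psi)=|\sn\psi|^2$. Write
\[
Y=L+E,\qquad E=(Yu)D+\slashed Y,
\]
with $\slashed Y$ tangent to the spheres. Contracting the decomposition with $\xi$ gives $H_{uu}=-2(\uY u)(Yu)$ and $\slashed H=-(\uY u)\slashed Y+\ff\,Yu$. Since $\uY u$ is close to $1$, \eqref{met} yields, for $|I|\le1$,
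\begin{equation}\label{Y}
t|Z^I(Yu)|\lx\dl^{1+\si},\qquad t|Z^IE|\lx\dl^{1+\si/2}(1+w)^{1/2},\qquad t|Z^IH|+t|\bp H|\lx\dl^\si .
\end{equation}

We have
\[
\tB\psi=-2\uY(Y\psi)+\p_\al(\gamma^{\al\be}\p_\be\psi)+\mathcal R,\qquad
\mathcal R=2\uY(Y^\be)\p_\be\psi-(\p_\al\gamma^{\al\be})\p_\be\psi .
\]
Because $\om_i\gamma^{ij}=0$, we have $\p_i\gamma^{ij}=\sn_i\gamma^{ij}=O(t^{-1})$. Because $\om_i\slashed Y^i=0$, we have $\uY(\slashed Y^i)\p_i\psi=\uY(\slashed Y^i)\sn_i\psi+O(t^{-1}|\p\psi|)$. Thus \eqref{Y} gives $|\mathcal R|\ls t^{-1}e^{1/2}$.

Multiply by $-wY\psi$. Since $\gamma^{\al\be}\p_\al w=0$, we obtain
\begin{equation}\label{id}
\begin{aligned}
-wY\psi\,(\tB\psi-\mathcal R)={}&\p_\al\Big(w\uY^\al(Y\psi)^2+\tfrac12wY^\al\gamma(\p\psi,\p\psi)-wY\psi\,\gamma^{\al\be}\p_\be\psi\Big)\\
&+\big(|w'|\,\uY u-w\Div\uY\big)(Y\psi)^2+\mathcal Q,
\end{aligned}
\end{equation}
where
\[
\mathcal Q=w\gamma^{\al\be}\p_\be\psi\,(\p_\al E^\mu)\p_\mu\psi-\tfrac12\big(w\Div E+w'\,Yu\big)\gamma(\p\psi,\p\psi)-\tfrac12w(Y\gamma^{\al\be})\p_\al\psi\,\p_\be\psi .
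\]
Here the two terms with derivatives of the coefficients of $L$ have cancelled; they equal $\pm wr^{-1}\gamma(\p\psi,\p\psi)$.

The first term of $\mathcal Q$ contains only angular derivatives of $E$. For the other terms, note that
\begin{gather*}
|\Div E|\ls|D(Yu)|+|\sn E|+r^{-1}|E|,\qquad |Y\om|\ls r^{-1}|E|,\qquad |YH|\ls|\bp H|+|Yu||\p H|,\\
|(Y\gamma^{\al\be})\p_\al\psi\,\p_\be\psi|\ls|YH||\sn\psi|^2+|Y\om||\sn\psi||\p\psi| .
\end{gather*}
The last inequality uses $\om_i\gamma^{ij}=0$ again. By \eqref{w} and \eqref{Y}, it follows that $|\mathcal Q|\lx\dl^{\si/2}t^{-1}e$. Also $w|\Div\uY|\ls w(|\p H|+1)\lx\dl^\si|w'|$. So the coefficient of $(Y\psi)^2$ in \eqref{id} is at least $\frac12|w'|$. Finally,
\[
w|Y\psi|\,|\tB\psi-\mathcal R|\le\tfrac14|w'|(Y\psi)^2+C|\tB\psi|^2+Ct^{-2}e .
\]
The time component of the current in \eqref{id} is comparable to $w((Y\psi)^2+|\sn\psi|^2)$. Integrate \eqref{id} and use Gronwall's inequality, noting that $\int_1^T(t^{-2}+\dl^{\si/3}t^{-1})dt\ls1$. This gives
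\begin{equation}\label{EB}
\mathcal B:=\sup_t\int w|\sn\psi|^2dx+\iint|w'|(Y\psi)^2\ls\mathcal D+\mathcal A .
\end{equation}

\emph{Step 3. Conclusion.} For $u\le\dl$, \eqref{Y} gives $\dl^{-2}(L\psi)^2\ls|w'|(Y\psi)^2+e$. To bound the term $\psi/u$ in $\mathcal X$, use \eqref{hardy} in $\mathcal W$ and $u\gtrsim\vr$ outside $\mathcal W$. Since $\int_1^Tt^{-1}dt\ls\ell$, we get $\mathcal X\ls\ell(\mathcal A+\mathcal B)$. Together with \eqref{EA} and \eqref{EB}, this proves the proposition.
\end{proof}

Apply Proposition \ref{lin} to $\psi=Z^I\phi$ and sum over $|I|\le2M$. By \eqref{source} and \eqref{F1}, the source terms are absorbed by the terms $\mathcal X$. With Lemma \ref{init}, we conclude that
\begin{equation}\label{top}
\sum_{|I|\le2M}\|\p Z^I\phi(t)\|\ls\dl^{-1}.
\end{equation}
Sobolev's inequality now gives $\sa_{2M-2}\ls\dl^{-3}$, and integration in $r$ gives $\sz_{2M-2}\ls T\dl^{-3}$. Since $A\ge\dl^2$,
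\begin{equation}\label{crude}
B_{2M-2}\ls\dl^{-5-2K_0}.
\end{equation}
The exponent in \eqref{crude} does not depend on $M$.

\section{$L^\infty$ estimates and existence up to time $T$}\label{point}

\begin{lemma}\label{gain}
Assume $(\star)$. If $n+3\le2M$, then $B_n\ls\ell^3+\dl^{\si/2}B_{n+3}$.
\end{lemma}

\begin{proof}
Put $\Theta=1+\dl^{2\si/3}B_{n+3}$ and
\[
G(t,r)=p(u)(1+\vr^{-1})t^{-1}+A(t\vr)^{-1}.
\]
By \eqref{source} and \eqref{F2}, every $\psi=Z^I\phi$ with $|I|\le n+2$ satisfies $r|\Box\psi|\ls\Theta G$. Consider null segments in $\{1\le t\le T,\ 0\le r\le t\}$. On an incoming segment $t+r=v$ we have $t\ge v/2$. On an outgoing segment $t-r=u$ we have $t\gtrsim\ju$. Using $\dl\la\le A$, we find
\begin{equation}\label{lines}
\int_{t+r=v}G\,dt\ls\frac{\ell A}v,\qquad\int_{t-r=u}G\,dt\ls\ell\,p(u).
\end{equation}

We first show that
\begin{equation}\label{val}
\sz_{n+2}\ls\ell^2\Theta A\,t^{-1}.
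\end{equation}
Split $\psi$ into the Duhamel term and the free wave with the same data. The fundamental solution is positive, so the Duhamel term is bounded by the radial solution with source $C\Theta G/r$. By \eqref{lines}, this is
\[
\ls\frac\Theta r\int_{\max\{1,u\}}^{t+r}\frac{\ell A}v\,dv\ls\frac{\ell^2\Theta A}t .
\]
The free wave is the mean over the sphere $|x'-x|=t-1$ of
\[
\big[\psi+(t-1)(\p_t\psi+\mathbf n\cdot\nabla\psi)\big](1,x'),\qquad\mathbf n=\frac{x'-x}{|x'-x|}.
\]
The mean of a radial function $F(|x'|)\ge0$ over this sphere is at most $\frac1{2r(t-1)}\int_0^\infty r'F(r')dr'$. If $t\ge4$, the free wave vanishes unless $r\ge t/2$, and Lemma \ref{init} bounds it by $CA/t$. Let $t\le4$. In the shell $1-\dl\le|x'|\le1$ we have $|\mathbf n-x'/|x'||\ls r$. Hence Lemma \ref{init} gives, for all $x'$,
\[
|\p_t\psi+\mathbf n\cdot\nabla\psi|(1,x')\ls A+r\la\mathbf 1_{1-\dl\le|x'|\le1}.
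\]
The free wave is therefore $O(A+\dl\la)=O(A)$. This proves \eqref{val}.

Now let $|I|\le n$. We have $L\uL(r\psi)=r^{-1}\Delta_{\mathbb S^2}\psi-r\Box\psi$. Also $r^{-1}|\Delta_{\mathbb S^2}\psi|\ls\vr^{-1}\sz_{n+2}$, because $|\Omega F|\le r|\p F|$. So $|L\uL(r\psi)|\ls\ell^2\Theta G$.

Integrate backwards along an incoming segment. It ends at $t=1$, where $|L(r\psi)|\ls A$, or on $u=0$, where $L(r\psi)=0$. A backward outgoing segment ends at $t=1$, where $|\uL(r\psi)|\ls p(u)$, or at $r=0$, where $\uL(r\psi)=-\psi$. From \eqref{lines}, \eqref{val} and \eqref{vf} we obtain
\[
r|\bp\psi|\ls\ell^3\Theta A\,t^{-1},\qquad r|\p\psi|\ls\ell^3\Theta\,p(u).
\]
We may replace $r$ by $\vr$, since $\dl|\p\psi|\ls\sz_{n+1}$. Thus $B_n\ls\ell^3\Theta$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{early}]
Choose an integer $j$ with $j\si/2\ge5+2K_0$, and let $M=3j+2$. Apply Lemma \ref{gain} $j$ times, and then \eqref{crude}:
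\[
B_M\ls\ell^3+\dl^{j\si/2}B_{2M-2}\ls\ell^3 .
\]
This improves $(\star)$ for small $\dl$. By continuity the solution reaches the time $T$, and \eqref{top} holds on $[1,T]$.
\end{proof}

\section{Global existence for $t\ge T$ and the proof of Theorem \ref{main}}\label{late}

\begin{proposition}\label{far}
Assume \textup{(N$_1$)} and let $0<\nu\le\frac14$. There are $\eta_0\in(0,1)$ and $T_0$, depending only on $g$ and $\nu$, with the following property. Let $T\ge T_0$, $T^{-\eta_0}\le\dl\le1$, and $a(y)=\dl^\nu(y+\dl)^{-1-\nu}$. Let $\phi$ be a smooth solution near $t=T$, supported in $r\le t$. Suppose that at $t=T$
\begin{gather}
\sum_{|I|\le10}\|\p\G^I\phi\|\le T^{\eta_0},\label{h1}\\
|D(r\phi)|\le\eta_0,\qquad|D^2(r\phi)|\le\eta_0a(u)\qquad(T/2\le r\le T).\label{h2}
\end{gather}
Then $\phi$ extends smoothly to all $t\ge T$, and
\begin{equation}\label{fardecay}
t|\p\phi|\ls\sup_{r\ge T/2}|D(r\phi)(T,\cdot)|+T^{-1/3}.
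\end{equation}
\end{proposition}

We prove this in the next three subsections, under the bootstrap assumption
\begin{equation*}
\sum_{|I|\le10}\|\p\G^I\phi(t)\|\le t^\eta\qquad(T\le t\le t_*).\tag{$\star\star$}
\end{equation*}
In powers $t^{C\eta}$ the number $C$ is absolute. We fix $\eta$ so small that all these exponents $C\eta$ are at most $\frac1{10}$. All other constants, including those in powers $t^{C\eta_0}$, may depend on $g,\nu,\eta$, but not on $\eta_0,\dl,T$. We take $\eta_0$ so small that all exponents $C\eta_0$ are at most $\eta/2$. Then we take $T_0$ large, so that in particular $\eta_0^{-1}\le t^{\eta_0}$.

\subsection{An approximate optical function}
The Klainerman--Sobolev inequality \cite[Proposition 6.5.1]{H} states that $t\ju^{1/2}|F|\ls\sum_{|I|\le2}\|\G^IF\|$. Together with integration from $u=0$, it gives
\begin{equation}\label{weak}
|\p\G^I\phi|\ls t^{-1+\eta}\ju^{-1/2},\qquad|\G^I\phi|\ls t^{-1+\eta}\ju^{1/2}\qquad(|I|\le8).
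\end{equation}
By \eqref{vf}, at the cost of one field $\G$, a derivative $\p$ gains $\ju^{-1}$ and a derivative $\bp$ gains $t^{-1}$. Expand
\begin{equation}\label{exp}
H^{\al\be}=c^{\al\be}\phi+c^{\al\be\gamma}\p_\gamma\phi+O(|\phi|^2+|\p\phi|^2).
\end{equation}
Let $\chi$ be smooth, with $\chi=1$ on $(-\infty,\frac14]$ and $\chi=0$ on $[\frac12,\infty)$. Set
\[
h=-\tfrac12\chi(u/t)\,c^{\al\be}\xi_\al\xi_\be\,\phi,\qquad\tL=L+hD .
\]
By (N$_1$), the second term of \eqref{exp} contributes only $\ff(\om)\bp\phi$ to $H_{uu}$. So \eqref{weak} gives
\begin{equation}\label{eik}
|H_{uu}+2h|\ls t^{-2+2\eta}\ju^{3/2}.
\end{equation}
In $\mathcal W$ the same bound holds after one field $\G$ is applied.

We have $r\Box\psi=-2LD(r\psi)-L^2(r\psi)+r^{-1}\Delta_{\mathbb S^2}\psi$. Combining this with \eqref{hess}, we get
\begin{equation}\label{tr}
\tL D(r\psi)=-\tfrac12r\tB\psi+\mathcal R_\psi .
\end{equation}
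Here $\mathcal R_\psi$ is a combination of $L^2(r\psi)$, $r^{-1}\Delta_{\mathbb S^2}\psi$, $rH\bp\p\psi$, $H\p\psi$ and $(H_{uu}+2h)D^2(r\psi)$, with coefficients smooth in $\om$. Thus, in $\mathcal W$,
\begin{equation}\label{R}
|\mathcal R_{\G^I\phi}|\ls t^{-2+3\eta}\ju^{1/2}\quad(|I|\le5),\qquad|D\mathcal R_\phi|\ls t^{-2+3\eta}\ju^{-1/2}.
\end{equation}

In the coordinates $(t,u,\om)$, the integral curves of $\tL$ solve $du/dt=h$ with $\om$ fixed. We extend $h$ by zero to $u>t$, and label each curve by the value $y\ge0$ of $u$ at time $T$. So $\tL y=0$, and $y=u$ for $u\ge t/2$. The curve with label $y$ lies in $\mathcal W$ from the time $t_0=\max\{T,2y\}$ on. Put
\[
\mu=1/Dy,\qquad\p_y=\mu D,\qquad\theta=a(y)/\mu,\qquad\jy=1+y .
\]
Then $[\tL,\p_y]=0$ and $\tL\log\mu=Dh$. At time $t_0$ we have $\mu=1$.

\begin{lemma}\label{opt}
Under $(\star\star)$, estimate \eqref{fardecay} holds. Moreover,
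\begin{gather}
|\p\phi|\ls\eta_0t^{-1},\qquad\mu^{\pm1}\le t^{C\eta_0},\qquad(\ju/\jy)^{\pm1}\le t^{C\eta_0},\label{o1}\\
|\p^2\phi|\ls\eta_0t^{-1}\theta+t^{-2+\eta}\ju^{-1/2},\qquad D\theta\le C_1\eta_0(\log t)\theta^2,\label{o2}\\
t^{-C\eta}\ju^{-5/4}\ls\theta\ls t^{C\eta}\ju^{-1},\qquad|\sn y|\ls t^{-1+C\eta}\ju^{1/2}.\label{o3}
\end{gather}
\end{lemma}

\begin{proof}
Let $W=D(r\phi)$, so that $\tL W=\mathcal R_\phi$. If $t_0>T$, then $|W|\ls t_0^{-1/2+\eta}$ at time $t_0$, by \eqref{weak}. Integrating \eqref{R} from $t_0$ bounds $|W|$ in $\mathcal W$ by the right side of \eqref{fardecay}. The terms $|\phi|$ and $t|\bp\phi|$ are $O(t^{-1/2+\eta})$, and so is $t|\p\phi|$ outside $\mathcal W$. This proves \eqref{fardecay} and $|\p\phi|\ls\eta_0/t$. It follows that $|h|\ls\eta_0u/t$ and $|Dh|\ls\eta_0/t$. Integration along the curves gives the rest of \eqref{o1}.

We have $T^{-\eta_0}\jy^{-5/4}\le a(y)\ls T^{\eta_0}\jy^{-1}$. This gives the bounds for $\theta$ in \eqref{o3}. Since $t_0\gtrsim T+\jy$, it also gives
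\begin{equation}\label{int}
\int_{t_0}^\infty t^{-2+C\eta}\jy^{-1/2}dt\ls t_0^{-9/10}\jy^{-1/2}\ls T^{-1/20}a(y).
\end{equation}
Now $\tL\p_yW=\mu D\mathcal R_\phi$. At time $t_0$, the function $\p_yW$ is bounded by \eqref{h2} if $t_0=T$, and by $Ct_0^{-3/2+\eta}$ otherwise. Hence \eqref{R} and \eqref{int} give $|\p_yW|\le2\eta_0a(y)$ in $\mathcal W$. With \eqref{hess} and \eqref{weak}, this proves the first part of \eqref{o2}.

Write $\phi=(r\phi)/r$ in the definition of $h$. Then
\[
|\tL\p_y\log\mu|=|\mu D^2h|\ls t^{-1}|\p_yW|+t^{-2+C\eta}\jy^{-1/2}.
\]
So $|\p_y\log\mu|\le C_1\eta_0a(y)\log t$, by \eqref{int}. As $D\theta=\mu^{-2}(a'-a\,\p_y\log\mu)$ and $a'<0$, the second part of \eqref{o2} follows. Finally, $|\tL\Omega y|=|\Omega h|/\mu\ls t^{-1+C\eta}\jy^{1/2}$. Integration gives the bound for $\sn y$.
\end{proof}

\subsection{Commuted equations and $L^\infty$ estimates}
Let $\hat\G$ denote the fields $\Omega_{ij},\Omega_{0i},S$. We say that $\psi=\p^b\hat\G^I\phi$ has \emph{order} $n=|b|+|I|$ and \emph{type} $(n,|I|)$. Types are ordered lexicographically. Fix a type $(n,i)$ with $n\le10$. Let $\mathcal S$ be the set of these functions of type at most $(n,i)$, and let $\mathcal S^-$ consist of those of smaller type. We shall prove that every $\psi$ of order at most $5$ satisfies
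\begin{equation}\label{sharp}
|\p\psi|\ls t^{-1+C\eta_0}\ju^{-1/4},\qquad|\psi|\ls t^{-1+C\eta_0}\ju^{3/4}.
\end{equation}

\begin{lemma}\label{hier}
Suppose that \eqref{sharp} holds for the members of $\mathcal S^-$ of order at most $5$. Then, for $\psi\in\mathcal S$,
\begin{equation}\label{hi}
|\tB\psi|\ls\frac{\eta_0}t\sum_{\psi'\in\mathcal S}\big(|\p\psi'|+\theta|\psi'|\big)+t^{-1+C\eta_0}\sum_{\psi'\in\mathcal S^-}\Big(|\p\psi'|+\frac{|\psi'|}{\ju}\Big)+\mathcal E .
\end{equation}
Here $\mathcal E\ls t^{-3+3\eta}$ if $n\le5$, and in all cases
\begin{equation}\label{E}
\mathcal E\ls t^{-1+\eta}\ju^{-3/2}\sum_{\psi'\in\mathcal S}|\bp\psi'|+t^{-3/2+2\eta}\sum_{|I|\le10}\Big(|\p\G^I\phi|+\frac{|\G^I\phi|}\ju\Big).
\end{equation}
\end{lemma}

\begin{proof}
It suffices to treat $\psi=\p^b\hat\G^I\phi$ of type $(n,i)$. Use \eqref{comm} and \eqref{exp}. The quadratic terms of $\tB\psi$ involve pairs
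\[
\psi'=\p^{b'}\hat\G^{I'}\phi,\qquad\psi''=\p^{b''}\hat\G^{I''}\phi,\qquad b'+b''=b,\quad|I'|+|I''|\le i,
\]
where $\psi''$ has order less than $n$. One member of each pair has order at most $5$.

The null condition is preserved by commutation with $\G$ \cite[Section 6.6]{H}. So the terms coming from $c^{\al\be\gamma}$ are bounded by $|\bp\psi'||\p^2\psi''|+|\p\psi'||\bp\p\psi''|$. We put these terms and the cubic terms into $\mathcal E$. Apply \eqref{vf}, and apply \eqref{weak} to all factors but the one of highest order. This gives \eqref{E}. If $n\le5$, then \eqref{weak} applies to all factors and gives $t^{-3+3\eta}$.

The remaining terms have the form $\psi'\p^2\psi''$. If $\psi''=\phi$, use \eqref{o2} and put the contribution of its last term into $\mathcal E$. If $\psi'=\p\phi$, use \eqref{o1} and $\p\psi''\in\mathcal S$. In every other case both $\psi'$ and $\p\psi''$ lie in $\mathcal S^-$, and each $\G\psi''$ is a linear combination of members of $\mathcal S$. Suppose first that $\psi'$ has order at most $5$. By \eqref{sharp} and Young's inequality,
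\[
|\psi'|\ls\eta_0t^{-1}\ju+\eta_0^{-3}t^{-1+4C\eta_0}.
\]
By \eqref{vf}, the first part contributes to the first sum in \eqref{hi}. The second part contributes to the second sum. If $\psi'$ has order at least $6$, then $\G\psi''$ has order at most $5<n$. So $|\p^2\psi''|\ls t^{-1+C\eta_0}\ju^{-1}$, and the term contributes to the second sum.
\end{proof}

We now prove \eqref{sharp} by induction on the type, for $n\le5$. Let
\[
N(t)=\max_{\psi\in\mathcal S}\ \sup_{t/2\le r\le t}\jy^{1/4}|\p_y(r\psi)| .
\]
By \eqref{tr},
\[
\tL\p_y(r\psi)=(Dh)\p_y(r\psi)-\tfrac12\mu r\tB\psi+\mu\mathcal R_\psi .
\]
Since $ya(y)\le1$, each $\psi'\in\mathcal S$ satisfies, in $\mathcal W$,
\[
\mu r\theta|\psi'|=a(y)|r\psi'|\ls\jy^{-1/4}N,\qquad\mu r|\p\psi'|\ls\jy^{-1/4}N+t^{-1+C\eta}\jy^{1/2}.
\]
Lemma \ref{hier}, \eqref{R} and \eqref{o1} therefore give
\[
\jy^{1/4}|\tL\p_y(r\psi)|\ls\eta_0t^{-1}N+t^{-1+C\eta_0}+t^{-2+C\eta}\jy^{3/4}.
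\]
The integral of the last term from $t_0$ to infinity is $O(1)$. At time $t_0$ we have $\jy^{1/4}|\p_y(r\psi)|\ls T^{\eta_0}$. This follows from \eqref{h1} and the Klainerman--Sobolev inequality if $t_0=T$, and from \eqref{weak} otherwise. Gronwall's inequality gives $N\ls t^{C\eta_0}$, with a larger $C$.

This bounds $D\psi$ in $\mathcal W$ as in \eqref{sharp}. For $\bp\psi$, and outside $\mathcal W$, the bound follows from \eqref{weak}. The bound for $\psi$ follows by integration from $u=0$. Thus \eqref{sharp} holds, and Lemma \ref{hier} applies to all types with $n\le10$.

\subsection{Weighted energy estimates}
Put
\[
V(y)=\int_0^ya,\qquad\tau(t)=2C_1\eta_0\log t,\qquad\varpi=e^{-\tau V(y)}.
\]
Then $0\le V\le1/\nu$, so $t^{-C\eta_0}\le\varpi\le1$. Also $\tau\ge1$ for large $T_0$. By \eqref{o2}, $D(r^2\varpi\theta)\le-\frac12\tau r^2\varpi\theta^2$. Multiply by $\psi^2$ and integrate by parts over $0\le r\le t$. The boundary terms vanish, and the Cauchy--Schwarz inequality gives
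\begin{equation}\label{poin}
\int\varpi\theta^2\psi^2dx\le16\int\varpi(D\psi)^2dx .
\end{equation}

Let $J^\al$ be the energy current of $\psi$:
\[
J^0=\tfrac12\big((\p_t\psi)^2+g^{ij}\p_i\psi\p_j\psi\big),\qquad J^i=-g^{i\be}\p_\be\psi\,\p_t\psi .
\]
It satisfies $\p_\al J^\al=-\tB\psi\,\p_t\psi-(\p_\al g^{\al\be})\p_\be\psi\,\p_t\psi+\frac12(\p_tg^{\al\be})\p_\al\psi\p_\be\psi$. By \eqref{exp}, (N$_1$), \eqref{weak} and \eqref{o1},
\begin{equation}\label{divJ}
|\p_\al J^\al|\ls|\tB\psi||\p\psi|+\big(\eta_0t^{-1}+t^{-2+2\eta}\big)|\p\psi|^2+t^{-1+\eta}\ju^{-3/2}|\bp\psi||\p\psi| .
\end{equation}
Let $\mathcal T_i=\p_i+\om_i\p_t$, so that $\sum_i(\mathcal T_i\psi)^2=|\bp\psi|^2$. A direct computation gives
\[
J^\al\xi_\al=\tfrac12g^{ij}\mathcal T_i\psi\,\mathcal T_j\psi-\tfrac12H_{uu}(\p_t\psi)^2 .
\]
Both $J^0-(\p_t\psi)^2$ and the angular part of $J$ are $O(|\bp\psi||\p\psi|+|H||\p\psi|^2)$. Moreover $\mu\,\p_\al y=\xi_\al+\mu\bp_\al y$ and $\mu Ly=-h$. Hence \eqref{eik} and \eqref{o3} give
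\[
\mu J^\al\p_\al y\ge\tfrac14|\bp\psi|^2-Ct^{-2+C\eta}\ju^{3/2}|\p\psi|^2 .
\]
Since $\tau'V\ge0$, it follows that
\begin{equation}\label{ghost}
\p_\al(\varpi J^\al)+\tfrac14\varpi\tau\theta|\bp\psi|^2\le\varpi\,\p_\al J^\al+Ct^{-3/2+C\eta}|\p\psi|^2 .
\end{equation}

We claim that $\|\p\psi\|\ls t^{C\eta_0}$ for every $\psi$ of order at most $10$. We use induction on the type. Let $\mathbf E(t)=\sum_{\psi\in\mathcal S}\int\varpi J^0dx$. Sum \eqref{ghost} over $\mathcal S$, integrate in $x$, and insert \eqref{divJ}, \eqref{hi} and \eqref{E}. The terms with $\bp\psi'$ are absorbed on the left. Indeed, by \eqref{o3}, for any $c>0$,
\[
t^{-1+\eta}\ju^{-3/2}|\bp\psi'||\p\psi|\le c\,\theta|\bp\psi'|^2+C_ct^{-2+C\eta}|\p\psi|^2 .
\]
The terms $\theta|\psi'|$ are controlled by \eqref{poin}. The sum over $\mathcal S^-$ is controlled by \eqref{hardy} and the induction hypothesis. For the remaining terms we use \eqref{hardy} and $(\star\star)$. The result is
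\[
\mathbf E'\ls\eta_0t^{-1}\mathbf E+t^{-1+C\eta_0}\mathbf E^{1/2}+t^{-3/2+C\eta}.
\]
Since $\mathbf E(T)\ls T^{2\eta_0}$, we get $\mathbf E\ls t^{C\eta_0}$ with a larger $C$. As $\varpi\ge t^{-C\eta_0}$, the claim follows.

Thus the left side of $(\star\star)$ is at most $Ct^{\eta/2}\le\frac12t^\eta$. By continuity the solution is global, and Proposition \ref{far} is proved.\qed

\subsection{Proof of Theorem \ref{main}}
Take $\nu=\kappa/4$, and let $\eta_0$ be given by Proposition \ref{far}. Apply Proposition \ref{early} with $K_0=12/\eta_0$, so that $T^{\eta_0}=\dl^{-12}$. For $t\le T$ it gives $|\p\phi|\ls\ell^3p/\vr\ls\ell^3\dl^\kappa t^{-1}$.

At $t=T$, the left side of \eqref{h1} is $O(\dl^{-11})$, so \eqref{h1} holds. By \eqref{vf}, $\ju|\p^2\phi|\ls\dl^{-1}\sa_1$. Hence, for $r\ge T/2$,
\[
|D(r\phi)|\ls\ell^3\la,\qquad|D^2(r\phi)|\ls\frac{\ell^3p(u)}{\dl\ju}\ls\ell^3\dl^{\kappa-\nu}a(u).
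\]
So \eqref{h2} holds for small $\dl$. Proposition \ref{far} extends the solution to all times, and \eqref{fardecay} gives \eqref{decay} for $t\ge T$.\qed

\section{Blowup and the proof of Theorem \ref{blow}}\label{bl}

The auxiliary notation of this section is independent of Sections \ref{ini}--\ref{late}.

\subsection{The blowup system}
By assumption, $g^{\al\be}(0,s\xi)\xi_\al\xi_\be=c(\om)s^j+O(s^{j+1})$, and $c(\om_0)\ne0$ for some $\om_0$. Let $z$ be an analytic chart of $\mathbb S^2$ centered at $\om_0$. Put $X=(X^0,X^1,X^2)=(t,z)$ and $X_*=(1,0,0)$. The indices $a,b$ now run over $0,1,2$. In the coordinates $(u,X)$ we have $\p_u=D$ and $\p_{X^0}=L$, and \eqref{eq} becomes
\[
G^{uu}\phi_{uu}+2G^{ua}\phi_{ua}+G^{ab}\phi_{ab}+G^u\phi_u+G^a\phi_a=0 .
\]
The coefficients are analytic in $(u,X,\phi,\phi_u,\phi_a)$. When $\phi$ and its gradient vanish, $G^{u0}=-1$, $G^{u1}=G^{u2}=0$ and $G^u=-2/r$. When $\phi=\phi_a=0$, we have $G^{uu}=c\,\phi_u^j+O(\phi_u^{j+1})$.

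Let $\la=\dl^{1/j}$. We look for a solution in the parametric form
\[
u=\dl U(y,X),\qquad\phi=\dl\la\Phi(y,X),\qquad\phi_u=\la P(y,X),\qquad\phi_a=\dl\la Q_a(y,X).
\]
Put $\mu=U_y$ and $W=P_y$. The four formulas are compatible if
\begin{equation}\label{compat}
\Phi_y=P\mu,\qquad Q_a=\Phi_a-PU_a .
\end{equation}
Where $\mu>0$, the chain rule gives $\phi_{uu}=\la W/(\dl\mu)$. It turns the equation into $\mu^{-1}W\mathsf E+\mathsf R=0$, where
\begin{align*}
\mathsf E&=\dl^{-1}G^{uu}-2G^{ua}U_a+\dl G^{ab}U_aU_b,\\
\mathsf R&=2G^{ua}P_a+G^uP+\dl G^{ab}(\p_bQ_a-U_bP_a)+\dl G^aQ_a .
\end{align*}
We shall solve $\mathsf E=\mathsf R=0$. The first equation says that the level sets of $y$ are characteristic. Let $V=(U,P,\Phi,Q)$. Since $\dl=\la^j$, the system takes the form
\begin{equation}\label{bs}
U_t=-\tfrac12cP^j+\la F_1(X,\la,V,\p_XV),\qquad(tP)_t=\la F_2(X,\la,V,\p_XV).
\end{equation}
The $F_i$ vanish when $P,\Phi,Q$ and $\p_XV$ vanish. They are holomorphic for $X$ in a fixed polydisc about $X_*$ and $(V,\p_XV)$ in any given bounded polydisc, provided that $|\la|$ is small.

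\subsection{Solution of the blowup system}
Let $\Theta(s)=c_*\sum_{n\ge0}s^n/(n+1)^2$. For small $c_*>0$, the Taylor coefficients of $\Theta^2$ are at most those of $\Theta$. Those of $\Theta$ are at most those of $4\Theta'$. Let $R>0$, and let $(d_m)$ be an increasing sequence with $d_0=1$ and $d_md_{m'}\le d_{m+m'}$. For $i=0,1$, let $\mathcal A_i$ be the Banach space of power series in $X-X_*$, with real coefficients in $C^\infty([0,1])$, for which
\[
\|f\|_i=\sup_{0\le y\le1}\ \sup_{m,\al}\frac{R^{|\al|}\,|\p_y^m\p_X^\al f(y,X_*)|}{d_m\,\Theta^{(m+|\al|+i)}(y/2)}<\infty .
\]
Its elements are smooth for $0\le y\le1$ and $\sum_a|X^a-X_*^a|\le R/4$. On this set each derivative is bounded by a multiple of the norm.

By the Leibniz rule, $\|ff'\|_i\le\|f\|_0\|f'\|_i$. Put $I_yf=\int_0^yf\,dy$ and $I_tf=\int_1^tf\,dt$. It follows from the definition that the maps
\begin{equation}\label{maps}
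\mathrm{id},\ \p_a:\mathcal A_0\to\mathcal A_1,\qquad I_y,\ I_t:\mathcal A_1\to\mathcal A_0
\end{equation}
are bounded. Also $\|X^a-X_*^a\|_0=4R/c_*$. We fix $R$, independently of $(d_m)$, so small that $X-X_*$ can be substituted in the power series of $t^{-1}$, $c$ and the $F_i$.

Next fix $0<\tau\le\min\{1,R/8\}$ so small that $\operatorname{dist}(\om,\om_0)\le4\tau$ implies $|z^1|+|z^2|\le R/16$. Choose $P_0\in C_0^\infty((0,\frac12))$ so large that, at some point $y_1$,
\begin{equation}\label{steep}
\tfrac12c(\om_0)\,(P_0^j)'(y_1)\int_1^{1+\tau}t^{-j}dt>1 .
\end{equation}
Finally, let $(d_m)$ grow so fast that $P_0'\in\mathcal A_0$.

We take $(\mu,W)\in\mathcal A_0^2$ as the unknowns and define
\[
U=I_y\mu,\qquad P=I_yW,\qquad\Phi=I_y(P\mu),\qquad Q_a=I_y(P_a\mu-WU_a).
\]
Then \eqref{compat} holds. By \eqref{maps}, $V$, $\p_XV$ and $\p_yV$ lie in $\mathcal A_0$, and $\p_y\p_XV$ lies in $\mathcal A_1$. Consider the equations
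\begin{equation}\label{fix}
\mu=1+I_t\p_y\big(-\tfrac12cP^j+\la F_1\big),\qquad W=t^{-1}\big(P_0'+\la I_t\p_yF_2\big).
\end{equation}
The chain rule gives $\p_yF_i\in\mathcal A_1$. So the right sides are analytic functions of $(\mu,W,\la)$ with values in $\mathcal A_0$, on any bounded set of $\mathcal A_0^2$ and for small $\la$. At $\la=0$ the second equation is explicit, and the first determines $\mu$ from $W$. The linearized system is therefore triangular with the identity on the diagonal. The implicit function theorem gives, for small $\la$, a solution with
\begin{equation}\label{sol}
W=\frac{P_0'(y)}t+O(\la),\qquad\mu=1-\tfrac12c\,(P_0^j)'(y)\int_1^ts^{-j}ds+O(\la)\qquad\text{in }\mathcal A_0 .
\end{equation}
Differentiate \eqref{fix} in $t$ and integrate from $y=0$, where $V=0$. This gives \eqref{bs}. At $t=1$ we have $U=y$ and $P=P_0$.

Let $P_0=0$ on $[0,y_0]$. Equations \eqref{fix} restrict to $0\le y\le y_0$, and there $(1,0)$ is a solution. Apply the uniqueness part of the implicit function theorem in the corresponding algebra over $[0,y_0]$. It shows that $(\mu,W)=(1,0)$ for $y\le y_0$. So the solution extends smoothly to $y<0$ by $U=y$ and $P=\Phi=Q=0$.

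\subsection{Proof of Theorem \ref{blow}}
Let $\chi(y,z)$ be a smooth cutoff which equals $1$ for $y\le\frac12$, $|z^1|+|z^2|\le R/16$, and is supported in $y<1$, $|z^1|+|z^2|<R/8$. With $y=-s$, define
\[
\phi_0(s,\om)=\chi(y,z)\int_0^yP_0,\qquad\phi_2(s,\om)=\chi(y,z)\,Q_0(y,1,z).
\]
These profiles are supported in $-1<s<0$ and bounded in $C^\infty$ uniformly in $\dl$. Take the data \eqref{pulse} with $\ve=1-\frac1j$, so that $\dl^{1-\ve}=\la$. Since $\p_t=D+L$, they agree with the data of the parametric solution where $\chi=1$.

Consider the set
\[
\mathcal K=\big\{1\le t\le1+\tau,\ \ y\le\tfrac12,\ \ \operatorname{dist}(\om,\om_0)\le4(1+\tau-t)\big\}.
\]
By \eqref{steep} and \eqref{sol}, for small $\dl$ there is a first time $t_*\in(1,1+\tau)$ at which $\mu$ vanishes in $\mathcal K$. At such a zero, \eqref{sol} shows that $|P_0'|$ is bounded below independently of $\dl$. Hence $W\ne0$ there.

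On $\mathcal K\cap\{t<t_*\}$, the map $(y,X)\mapsto(\dl U,X)$ is a diffeomorphism onto its image. On that image it defines a smooth solution of \eqref{eq} with $|\phi|+|\p\phi|\ls\la$. The boundary $y=\frac12$ is an outgoing characteristic surface, and the image lies on its past side. The lateral boundary is spacelike and moves inwards, because the propagation speeds are close to $1$. The image is thus a domain of determinacy. By local uniqueness, any smooth solution with the same data in $r\ge1-\frac\dl2$ coincides there with the one constructed. But
\[
\p_r^2\phi=\frac{\la W}{\dl\mu}
\]
is unbounded as $t\uparrow t_*<2$. This proves Theorem \ref{blow}.\qed

\end{document}
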